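\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}_1}
\newcommand{\amb}{\mathbf{\Delta}^0_2}
\newcommand{\uni}{[0,1]^{<\omega_1}_{\searrow 0}}
\newcommand{\alt}{<_{altlex}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Linearly ordered families of Baire class $1$ functions]{A short proof of the characterization of linearly ordered families of Baire class $1$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laczkovich asked which linear orders occur as pointwise ordered families of Baire class $1$ functions on an uncountable Polish space. Elekes and Vidny\'anszky proved that these are exactly the suborders of one explicit order: the strictly decreasing transfinite sequences in $[0,1]$ that end with $0$, compared by the alternating lexicographical rule.

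We give a short, self-contained proof of their theorem, including the fact that characteristic functions suffice. A function is turned into a sequence by alternately taking closures of two disjoint $G_\delta$ sets. A sequence is turned into an ambiguous set by taking an initial segment of a single $F_\sigma$ partial order on the Cantor space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Polish space $X$, let $\B(X)$ be the family of real functions of \emph{Baire class $1$} on $X$, that is, of the pointwise limits of sequences of continuous functions. Write $f<_p g$ when $f\le g$ everywhere and $f\ne g$. The following question of M.~Laczkovich dates from the 1970s (see \cite{EV} for its history).

\begin{problem}\label{p:laczk}
Which linear orders are isomorphic to a subset of $(\B(X),<_p)$?
\end{problem}

We use the notion of embedding that is customary in this subject.

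\begin{definition}
An \emph{embedding} of a poset $(P,<_P)$ into a poset $(Q,<_Q)$ is a map $\Phi:P\to Q$ such that $a<_P b$ implies $\Phi(a)<_Q\Phi(b)$. We write $P\hookrightarrow Q$ if there is one. When $P$ is linearly ordered, an embedding is an isomorphism onto its image.
\end{definition}

Kuratowski \cite[\S 24.III]{Kur} found the first restriction: neither $\omega_1$ nor its reverse embeds into $\B(X)$. Komj\'ath \cite{Kom} showed that Suslin lines do not embed either. On the positive side, Elekes \cite{E} embedded the lexicographical powers $[0,1]^\alpha$ for all $\alpha<\omega_1$, and Elekes and Stepr\=ans \cite{ES} embedded the special Aronszajn lines. Finally, Elekes and Vidny\'anszky \cite{EV} settled Problem \ref{p:laczk} by means of the following linear order.

\begin{definition}[\cite{EV}]
The elements of $\uni$ are the strictly decreasing transfinite sequences $\bar x=(x_\alpha)_{\alpha\le\xi}$ in $[0,1]$ with $\xi<\omega_1$ and $x_\xi=0$. If $\bar x$ and $\bar y$ are two such sequences, first differing at the ordinal $\delta$, then $\bar x\alt\bar y$ means that $x_\delta<y_\delta$ if $\delta$ is even, and that $x_\delta>y_\delta$ if $\delta$ is odd.
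\end{definition}

Let $\amb(X)$ denote the family of \emph{ambiguous} subsets of $X$, those that are both $F_\sigma$ and $G_\delta$. Our purpose is to give a simple proof of the main result of \cite{EV}.

\begin{theorem}[Main Theorem; Elekes and Vidny\'anszky]\label{t:main}
If $X$ is an uncountable Polish space, then each of the posets
\[
(\B(X),<_p),\qquad (\uni,\alt),\qquad (\amb(X),\subsetneqq)
\]
embeds into the other two. In particular, a linear order that embeds into one of them embeds into all three.
\end{theorem}

The proof in \cite{EV}, the only earlier one we know of, has two substantial parts. The embedding into $\uni$ rests on the Kechris--Louveau expansion \cite{KL} of a bounded Baire class $1$ function as a transfinite alternating sum of upper semicontinuous functions, which is reproved there for non-compact spaces. For the converse, sequences are coded by compact subsets of the square, and ambiguous sets are built in the hyperspace as transfinite differences of closed sets. These are compared by a case analysis, and then moved to $X$ by a transfer theorem from \cite{E}. We replace the two parts as follows.

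\begin{itemize}
\item We never expand or reconstruct a function. The pairs of level sets $\{f\ge q\}$, $\{f\le p\}$, for all rationals $p<q$, are collected into one pair of disjoint $G_\delta$ sets. Alternating closures of this pair give a decreasing sequence of closed sets, which reaches $\emptyset$ by the Baire category theorem. A single point shows that different functions give different sequences.
\item We define one $F_\sigma$ partial order on the subsets of $\Q\cap(0,1]$, and attach to each sequence a subset that is comparable with every other subset. The initial segment below it is then automatically ambiguous. The construction takes place in the Cantor space itself, and limit ordinals need no separate treatment.
\end{itemize}

Several ingredients have earlier sources. From \cite{EV} we keep the plan of assigning a canonical decreasing sequence to a function, looking at the first difference of two such sequences, and coding closed sets by reals. Alternating closures belong to Hausdorff's classical analysis of ambiguous sets (see \cite[\S 12]{Kur} and \cite[22.27]{Kec}). Derivatives of the pairs of level sets define the separation rank of Bourgain \cite{Bou}, studied further in \cite{KL} and \cite[Section 3.1]{EKV}. The closest precedent for our second part is Elekes's representation of $[0,1]^\alpha$ in \cite[Section 3]{E}, where a lexicographical initial segment of the Hilbert cube is seen to be ambiguous because the points on either side of its endpoint form $F_\sigma$ sets. That argument needs a fixed $\alpha$; our partial order, a variant of Hausdorff's lexicographical ordering over an arbitrary ordered index set, handles all countable lengths at once. A related coding of trees by partial $0$--$1$ functions on the rationals appears in \cite[Section 2]{ES}.

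Section \ref{s:prel} recalls the few textbook facts we need. Section \ref{s:main} contains the two embeddings and the proof of Theorem \ref{t:main}, and Section \ref{s:open} comments on some problems raised in \cite{EV}.

\section{Preliminaries}\label{s:prel}

An ordinal $\lambda+n$, where $\lambda$ is zero or a limit and $n<\omega$, has the parity of $n$. A member of $\uni$ takes the value $0$ only at its last place, so it is never a proper initial segment of another member. Thus two distinct members do have a first difference, and both are defined there. There is no strictly decreasing sequence of reals of length $\omega_1$, since the gaps between consecutive terms would contain distinct rationals.

We quote two classical theorems. By the Baire category theorem \cite[8.4]{Kec}, any two dense $G_\delta$ subsets of a nonempty Polish space intersect. By \cite[6.5]{Kec}, every uncountable Polish space contains a homeomorphic copy of the Cantor space.

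If $f\in\B(X)$, then the sets $\{f\ge c\}$ and $\{f\le c\}$ are $G_\delta$ for every real $c$. Indeed, if $f$ is the pointwise limit of the continuous functions $f_n$, then
\[
\{f\ge c\}=\bigcap_{k\ge1}\bigcup_{n\ge k}\{f_n>c-1/k\},
\]
and the same applies to $-f$. Also, $\chi_A\in\B(X)$ whenever $A\in\amb(X)$. To see this, write $A$ and $X\setminus A$ as increasing unions of closed sets $A_n$ and $B_n$, and take continuous functions equal to $1$ on $A_n$ and to $0$ on $B_n$.

Finally, we recall the standard coding of closed sets by reals. Given a Polish space $Y$ with a base $(V_n)_{n\ge1}$, put
\[
\mu(F)=\sum_{n:\,V_n\cap F\ne\emptyset}2^{-n}\in[0,1]
\]
for closed $F\subseteq Y$. Then
\begin{equation}\label{e:mu}
\mu(\emptyset)=0,\qquad\text{and}\qquad F\subsetneqq F'\ \Longrightarrow\ \mu(F)<\mu(F'),
\end{equation}
because a point of $F'\setminus F$ has a basic neighborhood that misses $F$.

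\section{The main result}\label{s:main}

\subsection{\texorpdfstring{$\B(X)\hookrightarrow(\uni,\alt)$}{From functions to sequences}}

\begin{theorem}\label{t:emb}
For every Polish space $X$ we have $(\B(X),<_p)\hookrightarrow(\uni,\alt)$.
\end{theorem}

We work in the Polish space $Y=X\times\{(p,q)\in\Q^2:p<q\}$, whose second factor is given the discrete topology. For $f\in\B(X)$ and $\alpha<\omega_1$ let
\[
G^f_\alpha=
\begin{cases}
\{(t,p,q)\in Y: f(t)\ge q\}&\text{if $\alpha$ is even,}\\
\{(t,p,q)\in Y: f(t)\le p\}&\text{if $\alpha$ is odd.}
\end{cases}
\]
These two sets are disjoint. They are $G_\delta$, as they are $G_\delta$ in each of the countably many clopen copies of $X$. Define closed sets recursively by
\begin{equation}\label{e:rec}
F^f_\alpha=\overline{G^f_\alpha\cap\bigcap_{\beta<\alpha}F^f_\beta},
\end{equation}
where the empty intersection is $Y$. The sequence $(F^f_\alpha)_{\alpha<\omega_1}$ is decreasing, and $G^f_\alpha\cap F^f_\alpha$ is dense in $F^f_\alpha$.

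\begin{lemma}\label{l:term}
There is a least $\xi_f<\omega_1$ with $F^f_{\xi_f}=\emptyset$, and the sequence $(F^f_\alpha)_{\alpha\le\xi_f}$ is strictly decreasing.
\end{lemma}

\begin{proof}
If $F^f_\alpha=F^f_{\alpha+1}$, then $G^f_\alpha$ and $G^f_{\alpha+1}$ meet this closed set in disjoint dense $G_\delta$ subsets, so it is empty by the Baire category theorem. Hence the sequence decreases strictly until it becomes empty. This happens at a countable stage, for otherwise $(\mu(F^f_\alpha))_{\alpha<\omega_1}$ would be a strictly decreasing sequence of reals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:emb}]
Let $\Phi(f)=(\mu(F^f_\alpha))_{\alpha\le\xi_f}$. By Lemma \ref{l:term} and \eqref{e:mu}, this is an element of $\uni$.

Suppose that $f<_p g$, and choose $(t,p,q)\in Y$ with $f(t)<p<q<g(t)$. This point lies in $G^g_\alpha$ for even $\alpha$ and in $G^f_\alpha$ for odd $\alpha$. If we had $F^f_\alpha=F^g_\alpha$ for all $\alpha$, then by \eqref{e:rec} and induction it would lie in all of these sets, contrary to Lemma \ref{l:term}.

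So there is a least $\delta$ with $F^f_\delta\ne F^g_\delta$. The common earlier terms are nonempty, since otherwise both of these sets would be empty; thus $\delta\le\min\{\xi_f,\xi_g\}$. As $f\le g$, we have $G^f_\delta\subseteq G^g_\delta$ if $\delta$ is even, and $G^f_\delta\supseteq G^g_\delta$ if $\delta$ is odd. Now \eqref{e:rec} gives $F^f_\delta\subsetneqq F^g_\delta$ in the first case and $F^f_\delta\supsetneqq F^g_\delta$ in the second. By \eqref{e:mu}, this means that $\Phi(f)\alt\Phi(g)$.
\end{proof}

\subsection{\texorpdfstring{$(\uni,\alt)\hookrightarrow\amb(2^D)$}{From sequences to ambiguous sets}}

Let $D=\Q\cap(0,1]$. We identify the power set of $D$ with the Cantor space $2^D$.

\begin{theorem}\label{t:repr}
$(\uni,\alt)\hookrightarrow(\amb(2^D),\subsetneqq)$.
\end{theorem}

For $S,T\subseteq D$ define
\[
S\prec T\iff S\cap[q,1]\subsetneqq T\cap[q,1]\ \text{ for some } q\in D.
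\]
In other words, $S\prec T$ if and only if, for some $q\in D$, the set $(S\sd T)\cap[q,1]$ is nonempty and contained in $T$. Here $\sd$ denotes symmetric difference.

\begin{lemma}\label{l:order}
The relation $\prec$ is a strict partial order, and it is an $F_\sigma$ subset of $2^D\times2^D$.
\end{lemma}

\begin{proof}
Irreflexivity is clear. If $R\prec S$ and $S\prec T$, let $q$ be the larger of two witnesses. Then $R\cap[q,1]\subseteq S\cap[q,1]\subseteq T\cap[q,1]$, and at least one inclusion is proper, so $R\prec T$.

For fixed $q$, the condition $S\cap[q,1]\subseteq T\cap[q,1]$ is closed and the condition $S\cap[q,1]\ne T\cap[q,1]$ is open, so their conjunction is $F_\sigma$. It remains to take the union over the countable set $D$.
\end{proof}

For $\bar x\in\uni$ and $q\in D$ put
\[
h_{\bar x}(q)=\min\{\alpha:x_\alpha<q\},\qquad
S_{\bar x}=\{q\in D: h_{\bar x}(q)\text{ is odd}\}.
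\]
The minimum exists because $\bar x$ ends with $0$, and $h_{\bar x}$ is a nonincreasing function of $q$. One can picture $S_{\bar x}$ as the set of rationals in the intervals $(x_{\alpha+1},x_\alpha]$ with $\alpha$ even.

\begin{lemma}\label{l:comp}
If $\bar x\in\uni$ and $T\in2^D\setminus\{S_{\bar x}\}$, then $T\prec S_{\bar x}$ or $S_{\bar x}\prec T$.
\end{lemma}

\begin{proof}
Choose $q\in T\sd S_{\bar x}$ for which the ordinal $h_{\bar x}(q)$ is least. Since $h_{\bar x}$ is nonincreasing, it is constant on the nonempty set $(T\sd S_{\bar x})\cap[q,1]$. If its value there is odd, this set is contained in $S_{\bar x}$, so $T\prec S_{\bar x}$. If the value is even, the set misses $S_{\bar x}$ and is therefore contained in $T$, so $S_{\bar x}\prec T$.
\end{proof}

\begin{lemma}\label{l:mono}
If $\bar x\alt\bar y$, then $S_{\bar x}\prec S_{\bar y}$.
\end{lemma}

\begin{proof}
Take any two distinct sequences, first differing at $\delta$, and name them $\bar u,\bar v$ so that $u_\delta<v_\delta$. We must show that $S_{\bar u}\prec S_{\bar v}$ if $\delta$ is even, and $S_{\bar v}\prec S_{\bar u}$ if $\delta$ is odd.

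As $v_\delta>0$, the term $v_{\delta+1}$ exists. Pick $q\in D$ with $\max\{u_\delta,v_{\delta+1}\}<q<v_\delta$. The sequences agree below $\delta$, so for $r\in D$ we have
\begin{align*}
h_{\bar u}(r)&=h_{\bar v}(r)\le\delta&&\text{if } r>v_\delta,\\
h_{\bar u}(r)&=\delta,\quad h_{\bar v}(r)=\delta+1&&\text{if } q\le r\le v_\delta.
\end{align*}
Hence $(S_{\bar u}\sd S_{\bar v})\cap[q,1]$ is the nonempty set $D\cap[q,v_\delta]$. This set is contained in $S_{\bar v}$ if $\delta$ is even, and in $S_{\bar u}$ if $\delta$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:repr}]
Let $\mathcal A_{\bar x}=\{T\in2^D:T\prec S_{\bar x}\}$. By Lemmas \ref{l:order} and \ref{l:comp},
\[
2^D\setminus\mathcal A_{\bar x}=\{S_{\bar x}\}\cup\{T\in2^D:S_{\bar x}\prec T\}.
\]
Sections of the $F_\sigma$ relation $\prec$ are $F_\sigma$, so both $\mathcal A_{\bar x}$ and its complement are $F_\sigma$. Thus $\mathcal A_{\bar x}\in\amb(2^D)$.

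If $\bar x\alt\bar y$, then $S_{\bar x}\prec S_{\bar y}$ by Lemma \ref{l:mono}. Transitivity gives $\mathcal A_{\bar x}\subseteq\mathcal A_{\bar y}$, and the inclusion is proper because $S_{\bar x}\in\mathcal A_{\bar y}\setminus\mathcal A_{\bar x}$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a set $C\subseteq X$ homeomorphic to $2^D$. It is compact, hence closed. If $A\in\amb(C)$, then both $A$ and $X\setminus A=(X\setminus C)\cup(C\setminus A)$ are $F_\sigma$ in $X$, so $\amb(C)\subseteq\amb(X)$. We obtain a cycle of embeddings
\[
\B(X)\hookrightarrow\uni\hookrightarrow\amb(C)\hookrightarrow\amb(X)\hookrightarrow\B(X),
\]
given in turn by Theorem \ref{t:emb}, Theorem \ref{t:repr}, the inclusion map, and $A\mapsto\chi_A$. Since a composition of embeddings is an embedding, the theorem follows.
\end{proof}

\section{Open problems}\label{s:open}

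Elekes and Vidny\'anszky \cite[Section 7]{EV} ask what happens when $X$ is not Polish. The argument above covers some such spaces. In the proof of Theorem \ref{t:emb}, completeness enters only through the fact that a nonempty closed subset of $Y$ cannot contain two disjoint dense $G_\delta$ sets. This remains true if every closed subspace of $X$ is a Baire space, since a closed subset of $Y$ is a topological sum of closed subspaces of $X$. Thus Theorem \ref{t:main} holds for every separable metrizable space that contains a copy of the Cantor space and whose closed subspaces are all Baire. We leave the general case of their question open.

\begin{problem}[\cite{EV}]
Describe the chains of $\B(X)$ for an arbitrary separable metrizable space $X$.
\end{problem}

Like the original proof, ours passes through a linear order, so it does not preserve incomparability. It therefore does not answer the following question from the same paper.

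\begin{problem}[\cite{EV}]
For an uncountable Polish space $X$, is $(\B(X),<_p)$ isomorphic, as a poset, to a subset of $(\amb(X),\subsetneqq)$?
\end{problem}

\end{document}
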